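\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\rel}{\mathrm{rel}}

\title{Equivalence of deterministic pushdown automata\\
with different reading orders is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
\noindent
S\'enizergues (1997, 2001) proved that language equivalence of
deterministic pushdown automata (DPDA) is decidable. In his theorem both
automata read the input in the same direction. It therefore does not cover
the comparison of an LR grammar with an RL grammar, which is a natural case
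of the open equivalence problem for unambiguous context-free grammars.
We prove that this case is decidable. More generally, equivalence remains
decidable when each of the two automata receives the input through its own
pipeline of finite-state transductions and block reversals. The languages
accepted in this way form a class that is closed under reversal and
contains non-context-free languages, such as the copy language. If the
pipeline may also duplicate the input, then even emptiness is undecidable.
The proof uses first-order grammars to describe a deterministic language as
the only solution of finitely many local equations. These equations are then
carried over to the reading order of the other automaton, where they become
an instance of ordinary DPDA equivalence.
\end{abstract}

\noindent
\textbf{Keywords:}
\\
first-order grammar, deterministic pushdown automaton, language
equivalence, reversal, unambiguous grammar, decidability

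\subsection*{Introduction}

The decidability of language equivalence for deterministic pushdown automata
(DPDA), proved by S\'enizergues~\cite{Sen01}, marks one of the main known
borders in equivalence checking, and it is natural to ask how far the
theorem extends. For bisimilarity of nondeterministic first-order grammars
and pushdown automata the answer is known: the problem is
decidable~\cite{Sen05}, Ackermann-hard~\cite{Jan13,ZYLX20}, and in fact
Ackermann-complete~\cite{JS19}. For deterministic higher-order recursion
schemes, equivalence has recently been shown undecidable~\cite{XS26}. The
classical direction is language equivalence for wider families of
context-free grammars. Here the main question, the equivalence of
unambiguous grammars, is to our knowledge still open.

The best known unambiguous grammars are the LR($k$) grammars~\cite{Knu65},
which are parsed deterministically from left to right, and their mirror
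images, the RL($k$) grammars. S\'enizergues's theorem compares two LR
grammars, or two RL grammars. It does not apply to one of each, since
deterministic languages are not closed under reversal~\cite{GG66}. Testing
the two inclusions separately does not help either, as inclusion is
undecidable. We have not found this mixed case treated in the literature.

We show that the mixed case is decidable, and that the two automata may
disagree about the order of reading much more thoroughly. Each of them may
first pass the input through any number of finite-state transductions and
reversals of marked blocks. This extends S\'enizergues's theorem to a class
of languages that is closed under reversal and is not contained in the
context-free languages. The closest earlier extension that we know concerns
regular look-ahead, where both automata still read from left to right
(LR-regular grammars~\cite{CC73,Nij82}).

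The proof never runs the two automata against each other. The first one is
replaced by finitely many equations of the form
``$usv$ is accepted iff $utv$ is accepted'', where $s,t$ are fixed words and
$u$ ranges over a regular set. Checking such an equation for the second
automaton means comparing this automaton with itself, and then the two
directions of reading agree. Describing deterministic languages by rewriting
rules with a regular left context is an old idea, see
Chottin~\cite{Cho79} and S\'enizergues~\cite{Sen90}; our
Lemma~\ref{lem:equations} is a version of it in which the rules respect a
prescribed finite monoid. Deciding equivalence by testing invariance under
rules has been used for NTS and Clark-congruential
grammars~\cite{Sen85,KK18}. What we add is the use of the rules across
different reading orders, and the monoid refinement that makes this possible.

We do not settle the equivalence problem for unambiguous grammars in
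general, and we do not improve the complexity bounds for DPDA equivalence.

\subsection*{Definitions, and the result}

We fix the notions in the forms that suit the proof. All alphabets are
finite, $\varepsilon$ is the empty word, and $w^R$ is the reversal of $w$.

\textbf{Congruences.}
By a \emph{congruence} we always mean a congruence of finite index on a free
monoid, presented by a morphism into a finite monoid. The intersection of
two congruences is a congruence. For every regular language we can compute a
congruence of which the language is a union of classes.

\textbf{Deterministic languages.}
A language is \emph{deterministic} if it is the language $L(M)$ accepted by
final states of a DPDA $M$ (with $\varepsilon$-moves). Deterministic
languages are effectively closed under complement, inverse morphisms, and
intersection with regular languages, and their emptiness is
decidable~\cite{GG66}.

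\textbf{First-order grammars.}
Terms are finite, and they are built from variables $x_1,x_2,\dots$ and from
finitely many ranked \emph{nonterminals}. A \emph{position} $\pi$ in a term
$E$ is a sequence of argument indices leading to a subterm, which we denote
by $E|_\pi$. A (complete) \emph{deterministic first-order grammar} $\calG$
over $\Sigma$ has, for each nonterminal $A$ of arity $m$ and each
$a\in\Sigma$, exactly one \emph{rule}
\[
A(x_1,\dots,x_m)\gt{a}E,
\]
where $E$ is a term with variables among $x_1,\dots,x_m$. All substitution
instances of the rules are \emph{transitions}, and $T\gt{w}T'$ has the usual
meaning for $w\in\Sigma^*$. The grammar also has an initial nonterminal $S$
of arity $0$ and a set $\calF$ of accepting nonterminals. It accepts $w$ if
the unique term $T$ with $S\gt{w}T$ has its root in $\calF$.

Every deterministic language is effectively accepted by such a grammar (see,
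e.g.,~\cite{Jan12}). We recall the construction. A DPDA can be normalized so
that it reads every input to the end, it never pops its bottom symbol, all
its $\varepsilon$-moves are popping, and acceptance depends only on the state
and the top symbol reached after the last letter and the subsequent
$\varepsilon$-moves. Let its states be $q_1,\dots,q_m$. A configuration
$qY\alpha$ with no $\varepsilon$-move is represented by
$[qY](T_1,\dots,T_m)$, where $T_i$ represents $q_i\alpha$ (and $[qY]$ has
arity $0$ if $Y$ is the bottom symbol). A configuration with an
$\varepsilon$-move is represented by the same term as its successor. The
reading moves then become rules.

\textbf{Rational functions.}
A \emph{rational function} $f:\Sigma^*\to\Gamma^*$ is given by a congruence
$\sim$ on $\Sigma^*$, with classes denoted by $[w]$, and by words
$\init(p),\out(p,a,q)\in\Gamma^*$ for all classes $p,q$ and all
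$a\in\Sigma$. We put
\[
f(a_1\cdots a_n)=\init([a_1\cdots a_n])\cdot
\prod_{i=1}^{n}\out([a_1\cdots a_{i-1}],\,a_i,\,[a_{i+1}\cdots a_n]).
\]
This is the bimachine form of the total functions computed by one-way
nondeterministic finite transducers, and these functions effectively map
regular languages to regular languages~\cite{Ber79}. Morphisms are rational
functions.

\textbf{Block reversals.}
Let $\Delta\subseteq\Sigma$ be a set of \emph{separators}. The \emph{block
reversal} $\beta_\Delta:\Sigma^*\to\Sigma^*$ is defined by
\[
\beta_\Delta(v_0d_1v_1\cdots d_kv_k)=v_0^R\,d_1\,v_1^R\cdots d_k\,v_k^R,
\]
where $d_i\in\Delta$ and the \emph{blocks} $v_i$ contain no separators. It is
an involution, and $\beta_\emptyset$ is the ordinary reversal. It also
effectively maps regular languages to regular languages. (When the simulated
automaton enters a block in a state $p$, we guess its state $q$ at the end of
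the block, run it backwards from $q$, check that we arrive at $p$, and
continue from $q$.)

\textbf{Reading orders.}
A \emph{reading order} is a composition of rational functions and block
reversals, presented by the list of these steps. A DPDA $M$ with a reading
order $\tau$ accepts the language
\[
\tau^{-1}(L(M))=\{w\mid \tau(w)\in L(M)\}.
\]
For example, a rational function can put a bar on each letter before the
first $\#$. If the barred letters and $\#$ are separators, then the
subsequent block reversal turns $w\#v$ into $\bar{w}\#v^R$. Hence the copy
language $\{w\#w\mid w\in\{a,b\}^*\}$ is accepted by a DPDA with a reading
order. So is $\{a^nb^mc^nd^m\mid n,m\geq 0\}$, by reversing the factor
$b^mc^n$. Our class also contains the reversal of each of its members.

\begin{theorem}\label{th:main}
Given DPDA $M_1,M_2$ and reading orders $\tau_1,\tau_2$ defined on the same
set $\Sigma^*$, it is decidable whether
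$\tau_1^{-1}(L(M_1))=\tau_2^{-1}(L(M_2))$.
\end{theorem}

Taking the identity for $\tau_1$ and the reversal for $\tau_2$, we get the
case mentioned in the introduction.

\begin{corollary}
It is decidable whether $L(M_1)=L(M_2)^R$, for DPDA $M_1,M_2$. In particular,
it is decidable whether an LR($k$) grammar and an RL($k$) grammar generate
the same language, and whether a deterministic language is closed under
reversal.
\end{corollary}

\subsection*{Proof of the theorem}

We reduce our problem to the special case without reading orders, which we
use as a black box.

\begin{theorem}[S\'enizergues~\cite{Sen01}]\label{th:sen}
Given DPDA $M_1,M_2$, it is decidable whether $L(M_1)=L(M_2)$.
\end{theorem}

\textbf{A deterministic language is the only solution of local equations.}
Consider the language of well-bracketed words over $a$ (opening) and $b$
(closing). It is the only set $X$ that contains $\varepsilon$, is disjoint
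from $a^+\cup b\{a,b\}^*$, and satisfies $uabv\in X\Leftrightarrow uv\in X$
for all $u\in a^*$ and all $v$. The next lemma gives such a description for
every deterministic language. We stress that $X$ ranges over all languages.

\begin{lemma}\label{lem:equations}
Given a deterministic language $L\subseteq\Sigma^*$ and a congruence $\equiv$
on $\Sigma^*$, we can compute regular languages $Y,N$ and finitely many
triples $(R_j,s_j,t_j)$, with $R_j$ regular and $s_j\equiv t_j$, such that
$L$ is the only language $X\subseteq\Sigma^*$ satisfying
\begin{enumerate}
\item[(a)] $Y\subseteq X$ and $N\cap X=\emptyset$;
\item[(b)] $us_jv\in X\Leftrightarrow ut_jv\in X$, for all $j$, all
$u\in R_j$ and all $v\in\Sigma^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calG$ be a deterministic first-order grammar accepting $L$. A word $w$
is an \emph{$(A,i)$-sink word} if $A(x_1,\dots,x_m)\gt{w}x_i$. We first
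choose finite sets $W(A,i)$ of $(A,i)$-sink words, for all nonterminals $A$
and all their argument indices $i$.

Any such sets determine finite sets $W(E,\pi)$, for terms $E$ and positions
$\pi$ in $E$:
\[
W(E,\varepsilon)=\{\varepsilon\},\qquad
W(E,\pi i)=W(E,\pi)\cdot W(B,i)
\quad\text{where $B$ is the root of $E|_\pi$}.
\]
By induction on $\pi$, we have $E\gt{w}E|_\pi$ for each $w\in W(E,\pi)$.
A \emph{step} is a tuple $(A,a,\pi,w)$ where $A(x_1,\dots,x_m)\gt{a}E$ is a
rule, $\pi$ is a position in $E$, and $w\in W(E,\pi)$. There are finitely
many steps, and they are of two kinds.
\begin{itemize}
\item If the root of $E|_\pi$ is a nonterminal $B$, we have an \emph{inner
step from $A$ to $B$}.
\item If $E|_\pi=x_i$, we have an \emph{$(A,i)$-exit step}. In this case $aw$
is an $(A,i)$-sink word.
\end{itemize}
We start with all $W(A,i)$ empty. As long as there is an $(A,i)$-exit step
$(A,a,\pi,w)$ such that $aw$ is not congruent to any word in $W(A,i)$, we add
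$aw$ to $W(A,i)$. The process stops, since $\equiv$ has finite index. From
now on the sets $W(A,i)$ are the final ones.

Consider the finite graph whose vertices are the nonterminals and which has
an edge from $A$ to $B$, labelled with $aw$, for each inner step
$(A,a,\pi,w)$ from $A$ to $B$. Let $R_A$ be the regular language of the
labels of paths from $S$ to $A$. We call the elements of $\bigcup_A R_A$
\emph{stair words}. By induction on the path, each $u\in R_A$ leads from $S$
to a term with the root $A$. We put
\[
Y=\bigcup_{A\in\calF}R_A,\qquad N=\bigcup_{A\notin\calF}R_A .
\]
For each $(A,i)$-exit step $(A,a,\pi,w)$ we choose $t\in W(A,i)$ with
$aw\equiv t$, and we create the triple $(R_A,aw,t)$.

The language $L$ clearly satisfies (a). It also satisfies (b): if $u\in R_A$,
then $S\gt{u}A(T_1,\dots,T_m)$ for some terms $T_1,\dots,T_m$, and both $uaw$
and $ut$ lead from $S$ to $T_i$.

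To prove uniqueness, let $\approx$ be the least equivalence on $\Sigma^*$
containing all pairs $(us_jv,ut_jv)$ from (b). Note that $z\approx z'$
implies $za\approx z'a$. Every solution $X$ is a union of $\approx$-classes,
and (a) fixes $X$ on the stair words. It thus suffices to show that every
word is $\approx$-equivalent to a stair word. We begin with the following
claim.
\begin{center}
$(*)$\quad If $u\in R_A$ and $t\in W(A,i)$, then $ut$ is $\approx$-equivalent
to a stair word.
\end{center}
We use induction on the number of edges of a path from $S$ to $A$ with the
label $u$. The path is nonempty, since $A$ has an argument and $S$ has none.
Let its last edge come from the inner step $(A',a,\pi,w)$, for a rule with
the right-hand side $E$. Then $u=u'aw$ where $u'\in R_{A'}$ labels a shorter
path. The root of $E|_\pi$ is $A$, so $wt\in W(E,\pi i)$, and hence
$(A',a,\pi i,wt)$ is a step. If it is an inner step, then $ut=u'awt$ is a
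stair word. If it is an $(A',l)$-exit step, then its triple gives
$ut\approx u't'$ for some $t'\in W(A',l)$, and we apply the induction
hypothesis. This proves $(*)$.

Now we proceed by induction on the length of words. The empty word is in
$R_S$. Suppose $z\approx u\in R_A$, and let $a\in\Sigma$; we have
$za\approx ua$. The tuple $(A,a,\varepsilon,\varepsilon)$ is a step. If it is
an inner step, then $ua$ is a stair word. If it is an $(A,i)$-exit step, then
$ua\approx ut$ for some $t\in W(A,i)$, and $(*)$ applies.
\end{proof}

\textbf{Local changes stay local.}
We want to know how the equations (b) look after a reading order has been
applied. Replacing $s$ with $t$ can have a distant effect. If $s$ contains a
separator and $t$ does not, then two long blocks merge, and their reversals
change places. This is why Lemma~\ref{lem:equations} has the parameter
$\equiv$: we show that a sufficiently fine congruence excludes all such
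effects.

Let $\equiv$ be a congruence on $\Sigma^*$. An \emph{$\equiv$-edit language}
is a regular language $Z$ over a finite alphabet whose letters are pairs
$(s,t)\in\Sigma^*\times\Sigma^*$ with $s\equiv t$. The two projections
$(s,t)\mapsto s$ and $(s,t)\mapsto t$ extend to morphisms, denoted by $\ell$
and $r$, and we put
\[
\rel(Z)=\{(\ell(z),r(z))\mid z\in Z\}.
\]

\begin{lemma}\label{lem:transport}
Given a reading order $\theta:\Sigma^*\to\Gamma^*$ and a congruence $\equiv$
on $\Gamma^*$, we can compute a congruence $\equiv'$ on $\Sigma^*$ with the
following property. From any $\equiv'$-edit language $Z'$ we can compute an
$\equiv$-edit language $Z$ such that
\[
\rel(Z)=\{(\theta(u),\theta(v))\mid (u,v)\in\rel(Z')\}.
\]
\end{lemma}

\begin{proof}
The statement is preserved by composition: we compute the congruences from
the last step to the first one, and the edit languages from the first step to
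the last one. So we treat the two kinds of steps.

\emph{1. Let $\theta$ be a rational function}, given by $\sim$, $\init$ and
$\out$. For $\sim$-classes $p,q$ and a word $s=a_1\cdots a_n$, let
\[
o(p,s,q)=\prod_{i=1}^{n}
\out(p\,[a_1\cdots a_{i-1}],\,a_i,\,[a_{i+1}\cdots a_n]\,q)
\]
be the output produced on $s$ in the context $(p,q)$. We have
\begin{equation}\label{eq:out}
o(p,ss',q)=o(p,s,[s']q)\cdot o(p[s],s',q).
\end{equation}
We put $s\equiv' t$ if $s\sim t$ and $o(p,s,q)\equiv o(p,t,q)$ for all $p,q$.
By~(\ref{eq:out}), this is a computable congruence.

Let $z'=(s_1,t_1)\cdots(s_k,t_k)$, where $s_i\equiv' t_i$. We put
$p_i=[s_1\cdots s_{i-1}]$, $q_i=[s_{i+1}\cdots s_k]$ and
$c=\init([s_1\cdots s_k])$. Since $s_i\sim t_i$, the words $t_1,\dots,t_k$
would give the same values. Hence the word
\[
z=(c,c)\cdot\prod_{i=1}^{k}\bigl(o(p_i,s_i,q_i),\,o(p_i,t_i,q_i)\bigr)
\]
satisfies $\ell(z)=\theta(\ell(z'))$ and $r(z)=\theta(r(z'))$, and each of
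its letters is a pair of $\equiv$-congruent words. The map $z'\mapsto z$ is
itself a rational function. We let $Z$ be the image of $Z'$ under this map,
which is effectively regular.

\emph{2. Let $\theta=\beta$ be a block reversal.} We define the
\emph{profile} of a word $s$. If $s$ has no separator, its profile is the
$\equiv$-class of $s^R$. Otherwise $s=ecf$ for unique words $e,c,f$ such that
$e,f$ have no separator and $c$ begins and ends with a separator. In this case
the profile is the triple of the $\equiv$-classes of $e^R$, $\beta(c)$ and
$f^R$. The profiles of $s$ and $s'$ determine the profile of $ss'$. For
instance, if $s=ecf$ and $s'=e'c'f'$, then the three parts of $ss'$ are $e$,
$cfe'c'$, $f'$, and
\[
\beta(cfe'c')=\beta(c)\,(e')^R f^R\,\beta(c');
\]
the other cases follow from $(uv)^R=v^Ru^R$. So equality of profiles is a
computable congruence, and we take it for $\equiv'$.

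We transform a word $z'$ over pairs of $\equiv'$-congruent words in three
stages.
\begin{enumerate}
\item Each letter $(ecf,e'c'f')$ whose components contain separators is
replaced with the three letters $(e,e')(c,c')(f,f')$. This changes neither
projection. Every letter is now either \emph{free} (neither component contains
a separator) or \emph{closed} (both components begin and end with a
separator).
\item We apply the block reversal whose separators are the closed letters.
\item Each letter $(s,t)$ is replaced with $(\beta(s),\beta(t))$. For a free
letter this is $(s^R,t^R)$.
\end{enumerate}
Let $z$ be the result. By the definition of profiles, its letters are pairs
of $\equiv$-congruent words. Suppose that the first stage yields
$y_0g_1y_1\cdots g_ky_k$, where the $g_i$ are closed letters and the $y_i$
are words of free letters. Then both $\ell(z)$ and $\beta(\ell(z'))$ are equal
to
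\[
\ell(y_0)^R\,\beta(\ell(g_1))\,\ell(y_1)^R\cdots
\beta(\ell(g_k))\,\ell(y_k)^R ,
\]
and similarly $r(z)=\beta(r(z'))$. The three stages are a morphism, a block
reversal and a morphism, so the image $Z$ of $Z'$ is effectively regular.
\end{proof}

\textbf{Undoing a reading order.}
Lemma~\ref{lem:equations} needs a DPDA that reads its input directly. We
therefore move one of the two reading orders to the other side. A reading
order may lose information, but the next lemma postpones this loss to a final
morphism, which the DPDA can absorb. A morphism is \emph{alphabetic} if it
maps each letter to a letter or to $\varepsilon$.

\begin{lemma}\label{lem:undo}
From a reading order $\tau$ we can compute reading orders $\lambda,\kappa$
and an alphabetic morphism $h$ such that $\tau=h\circ\lambda$ and
$\kappa\circ\lambda$ is the identity.
\end{lemma}

\begin{proof}
We use induction on the number of steps in $\tau$. If there are none, all
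three maps are identities. Suppose that $h,\lambda,\kappa$ are as required
for $\tau$, and consider $\sigma\circ\tau=\sigma\circ h\circ\lambda$ for one
more step $\sigma$.

If $\sigma=\beta_\Delta$, let $\beta'$ be the block reversal whose separators
are the letters that $h$ maps into $\Delta$. Since $h$ is alphabetic, we have
$\sigma\circ h=h\circ\beta'$. As $\beta'$ is an involution, the maps $h$,
$\beta'\circ\lambda$, $\kappa\circ\beta'$ are as required.

If $\sigma$ is rational, then so is $f=\sigma\circ h$: we pull the congruence
back along $h$, and output $o(p,h(a),q)$ on the letter $a$. Let $f'$ arise
from $f$ by writing a fresh copy $\bar a$ of the current letter in front of
each output word $\out(p,a,q)$. Let $h'$ be the alphabetic morphism that
erases the copies. Let $h''$ be the morphism that maps each $\bar a$ to $a$
and erases all other letters. Then $f=h'\circ f'$, and $h''\circ f'$ is the
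identity. So the maps $h'$, $f'\circ\lambda$, $\kappa\circ h''$ are as
required.
\end{proof}

\textbf{The reduction.}
It remains to put the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $L_1=L(M_1)$ and $L_2=L(M_2)$. We apply Lemma~\ref{lem:undo} to $\tau_1$,
which gives $h$, $\lambda:\Sigma^*\to\Lambda^*$ and
$\kappa:\Lambda^*\to\Sigma^*$. We put
\[
R=\lambda(\Sigma^*),\qquad \theta=\tau_2\circ\kappa,\qquad
L=R\cap h^{-1}(L_1),\qquad X=R\cap\theta^{-1}(L_2).
\]
Here $R$ is effectively regular, $\theta$ is a reading order, and $L$ is
effectively deterministic. From $\tau_1=h\circ\lambda$ and
$\tau_2=\theta\circ\lambda$ we get
\[
\tau_1^{-1}(L_1)=\lambda^{-1}(L),\qquad \tau_2^{-1}(L_2)=\lambda^{-1}(X).
\]
Both $L$ and $X$ are contained in the image of $\lambda$, so our task is to
decide whether $X=L$.

We apply Lemma~\ref{lem:transport} to $\theta$ and the one-class congruence,
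and obtain a congruence $\equiv'$ on $\Lambda^*$. We intersect $\equiv'$ with
a congruence of which $R$ is a union of classes. We then apply
Lemma~\ref{lem:equations} to $L$ and this intersection, and obtain $Y$, $N$
and the triples $(R_j,s_j,t_j)$. Now $X=L$ holds iff $X$ satisfies (a) and
(b).

Since $Y\subseteq L\subseteq R$, condition (a) says that
\[
\theta(Y)\subseteq L_2\quad\text{and}\quad\theta(N\cap R)\cap L_2=\emptyset .
\]
The languages $\theta(Y)$ and $\theta(N\cap R)$ are effectively regular, so
these are two emptiness tests for deterministic languages.

For (b), let $\hat u$ arise from $u\in\Lambda^*$ by replacing each letter $a$
with $(a,a)$, and consider the $\equiv'$-edit language
\[
Z'=\ell^{-1}(R)\;\cap\;\bigcup_j\,
\{\hat u\,(s_j,t_j)\,\hat v\mid u\in R_j,\ v\in\Lambda^*\}.
\]
By our choice of the congruence, the words $us_jv$ and $ut_jv$ are either
both in $R$ or both outside $R$. In the second case neither of them is in
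$X$. Hence (b) holds iff
\[
\theta(w)\in L_2\Leftrightarrow\theta(w')\in L_2
\quad\text{for all $(w,w')\in\rel(Z')$}.
\]
Let $Z$ be the edit language that Lemma~\ref{lem:transport} computes from
$Z'$. The last condition says that
$\ell(z)\in L_2\Leftrightarrow r(z)\in L_2$ for all $z\in Z$, that is,
\[
Z\cap\ell^{-1}(L_2)=Z\cap r^{-1}(L_2).
\]
As $Z$ is regular and $\ell,r$ are morphisms, both sides are effectively
deterministic languages. Their equality is decidable by
Theorem~\ref{th:sen}.
\end{proof}

\subsection*{Additional remarks}

Adding duplication of blocks to our two kinds of steps yields all functions
of deterministic two-way finite transducers~\cite{BS20}, and
Theorem~\ref{th:main} does not survive this addition. If $K_1,K_2$ are
deterministic and $\#$ is a new letter, then $K_1\#K_2$ is deterministic. Its
inverse image under $w\mapsto w\#w$ is $K_1\cap K_2$, and emptiness of such
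intersections is undecidable~\cite{GG66}. Nor can we add every finite-state
rearrangement that reads each letter once. The map that lists the letters at
odd positions, then $\#$, and then the letters at even positions becom$w\mapsto w\#w$ when it is preceded by the morphism $a\mapsto aa$.

Our problem contains DPDA equivalence, and the proof reduces it to one
instance of DPDA equivalence and two emptiness tests. Each step of a reading
order is handled by an elementary construction, so the reduction is primitive
recursive. By Stirling's bound~\cite{Sti02}, the problem in
Theorem~\ref{th:main} is therefore primitive recursive, unlike bisimilarity
of first-order grammars~\cite{Jan13}.

Lemma~\ref{lem:equations} assumes nothing about $X$. It thus allows us to
compare a DPDA with any language from a class that effectively contains the
regular languages, is effectively closed under inverse morphisms and
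intersection with regular languages, and has a decidable equivalence problem.
Indeed, (a) and (b) are then equalities between members of that class. This
also shows where the method stops. For a DPDA and an arbitrary unambiguous
grammar, it leads back to the equivalence of two unambiguous grammars, and we
leave that case open.

\end{document}
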